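\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Random vortex splitting for 3D NSE with walls]{Splitting up method with random vortices for the 3D stochastic Navier-Stokes equations with no-slip walls}
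\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Lie-Trotter scheme for the three-dimensional Navier-Stokes equations with multiplicative noise in a smooth bounded domain with the no-slip condition. The equations are split into convection with stretching, diffusion, creation of vorticity at the wall, and noise. Each step acts on finitely many vortex particles, which are never remeshed or resampled. The scheme is thus a three-dimensional form of Chorin's random vortex method. We prove that it converges in probability in $L^2$, with speed $1/2$, on the whole lifespan of the strong solution. It suffices that the number of vortices created per step be a fixed power of the number of steps. There is no restriction on the viscosity, the size of the data or the topology of the domain. To our knowledge this is the first convergence proof for a three-dimensional random vortex method with no-slip walls, even without noise. The speed $1/2$ is optimal for the linear part of the scheme.
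\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $D\subset\R^3$ be a bounded connected open set with smooth boundary and outer unit normal $\bn$. A randomly stirred viscous fluid filling $D$ is described by
\begin{equation}\label{NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=G(u)\dot W,\qquad \divv u=0\quad\text{in }D,
\end{equation}
together with the no-slip and initial conditions
\begin{equation}\label{BC}
u=0\ \text{ on }\partial D,\qquad u(0)=u_0 .
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$, and $W$ is a cylindrical Wiener process. A change of the units of time and velocity reduces any viscosity to $\nu=1$, which we assume from now on. Martingale solutions exist for all times \cite{FG}, and there is a unique strong solution up to a blow-up time $\tau^*\in(0,\infty]$, see \cite{GZ}.

Bessaih, Brze\'zniak and Millet \cite{BBM} applied the Lie-Trotter formula to \eqref{NS} on the two-dimensional torus. They alternate a deterministic Navier-Stokes step with a stochastic Stokes step, and obtain the speed almost $1/2$ in probability, in the sense of Printems \cite{Prin}. The purpose of a splitting is to replace a hard problem by easy ones. In their theorem, however, one of the two steps is still the full Navier-Stokes system, the dimension is two, and there is no wall.

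Later work has mostly concerned Euler and finite element schemes; see the survey \cite{BPW}. In dimension two there are rates in probability on the torus \cite{CP} and with walls \cite{BP}, as well as mean square rates on the torus \cite{BM}. In dimension three, Breit and Dodgson \cite{BD} obtained rates up to the blow-up time on the torus, and additive noise is studied in \cite{BBC}. With walls, subsequences of finite element approximations converge to martingale solutions \cite{BCP,Weber}.

A splitting into elementary steps was proposed for the deterministic equations by Chorin, in dimension two in \cite{Ch73} and in dimension three in \cite{Ch80}. The vorticity is carried by particles. They are convected and stretched by the flow, and they perform a random walk which simulates viscosity. New particles are created on the wall at each step to cancel the slip. Without walls, convergence was proved in the plane by Goodman \cite{Goodman} and Long \cite{Long}, and three-dimensional stochastic vortex systems were treated by Esposito and Pulvirenti \cite{EP} and Fontbona \cite{Font}.

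Much less is known with walls. The underlying product formula \cite{CHMM}, which involves no particles, was justified in the half-plane by Benfatto and Pulvirenti \cite{BePu} and in convex domains by Ying \cite{Ying99}. Ying \cite{Ying03} also obtained the order $1/4$ for a related formula in dimension two. Puckett \cite{Puckett} proved consistency of the random walk and creation steps for the boundary layer version of the method. The planar particle systems of \cite{JM,GLM} converge when the flux of vorticity through the wall is prescribed, whereas under \eqref{BC} this flux is an unknown. Stochastic representations of wall-bounded flows, and schemes based on them, are given in \cite{CI,CEQW}. We know of no convergence theorem for a three-dimensional random vortex method which determines the wall vorticity by itself.

The aim of this paper is to prove such a theorem, for the stochastic equations \eqref{NS}--\eqref{BC}. Our scheme has time step $h=T/n$ and blob radius $h^{1/5}$, and it creates $2N$ vortices per step. It produces a velocity $w_k$ at each time $t_k=kh$. Theorem \ref{thm-main} states that if $N\ge n^8$, then for every random time $\tau\le T$ with $\tau<\tau^*$,
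\[
\max_{t_k\le\tau}\|w_k-u(t_k)\|_{L^2(D)}=O(n^{-1/2})\quad\text{in probability.}
\]
The cloud of particles converges to $\curl u$ with the same speed in $H^{-2}$. The interval of convergence is the natural one, since the discrete enstrophy stays bounded exactly when the solution does not blow up (Corollary \ref{cor-blowup}).

Three difficulties have to be overcome. The first is the wall. In terms of the velocity, diffusion followed by creation is the operator $Pe^{h\Delta}$, where $e^{h\Delta}$ is the heat flow of $\R^3$ and $P$ is the Leray projection of $D$. Its powers converge to the Stokes semigroup by Kato's product formula \cite{Kato}, which gives no rate. The energy method gives the rate $1/4$. We reach $1/2$ by a duality argument of Aubin-Nitsche type.

The second difficulty is stretching. It multiplies the sampling error by $\exp\int\|\nabla v\|_{L^\infty}dt$, where $v$ is the numerical velocity. Following an idea of Hald \cite{Hald} and Beale and Majda \cite{BeMa}, we bound $\nabla v$ by an inverse inequality. This forces the blob radius $\ell$ to satisfy $\ell^{5/2}\gtrsim h^{1/2}$. On the other hand, the velocity extended by zero has a kink at the wall, so smoothing it costs $\ell^{3/2}$ whatever the order of the blob. We show that the no-slip condition gives back one power of $\ell$ in the nonlinear term. The two requirements then meet exactly at $\ell=h^{1/5}$.

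The third difficulty is that a cloud of particles is not divergence free, and that the wall cuts its vortex lines. We show that the resulting defect obeys a linear recursion which is stable in $L^2$.

Some limits of the result should be stated. The constants depend on the viscosity, and the exponent $8$ is not optimized. One Neumann problem for the Laplacian is assumed to be solved exactly at each step. Our implementation also differs from Chorin's in the blob radius, in computing the slip from Gaussian blobs, and in creating vortices at random points. The last device is used for body forces in \cite{Font}.

Section \ref{sec2} gives the setting and the scheme. Section \ref{sec3} contains estimates for the solution and for the linear part of the scheme, and Section \ref{sec4} those for the vortices. The speed of convergence is established in Section \ref{sec5}.

Constants $C$ and $c$ may depend on $D$, $T$, $G$, $u_0$ and the shape of the blob. Any further dependence is shown by subscripts. No constant depends on $n$ or $N$.

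\section{Preliminaries and assumptions}\label{sec2}

\subsection{Functional setting}

Fields defined on $D$ are extended by zero to $\R^3$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of $L^2(\R^3)$; for vectors of $\R^3$, $|\cdot|$ is the Euclidean length. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$. The surface measure of $\partial D$ is $\sigma$, and $|\cdot|_\partial$ is the norm of $L^2(\partial D)$. We shall often use the trace inequality
\begin{equation}\label{trace}
|F|_\partial^2\le C\|F\|_{L^2(O)}\|F\|_{H^1(O)},\qquad O=D\ \text{ or }\ O=\R^3\setminus\overline D .
\end{equation}

The usual spaces \cite{Temam} can be written as
\[
H=\{u\in L^2(\R^3;\R^3):\ \divv u=0\text{ in }\R^3,\ u=0\text{ outside }D\}
\]
and $V=H\cap H^1(\R^3)$, with norm $\|u\|=|\nabla u|$. Let $P$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto $H$. It is bounded on $H^1(D)$. If $a\in H^1(\R^3)$ is divergence free, then $Pa=1_D(a-\nabla p)$, where $p$ is harmonic in $D$ and $\partial_\bn p=a\cdot\bn$. Taking traces from inside, and using $\|a\|_6\le C|\nabla a|$, we get
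\begin{equation}\label{curlP}
\curl Pa=1_D\curl a+(Pa\times\bn)\,\sigma\ \text{ in }\R^3,\qquad |Pa|_\partial\le C|\nabla a| .
\end{equation}

Let $A$ be the Stokes operator, with $D(A)=V\cap H^2(D)$ and $|A^{1/2}u|=\|u\|$. Elliptic regularity \cite{Temam} and interpolation give, for $0\le s\le1$ and $F\in H$,
\begin{equation}\label{elliptic}
\|A^{-1}F\|_{H^{2+s}(D)}\le C\|F\|_{H^s(D)}\le C|A^{s/2}F| .
\end{equation}
Moreover $H\cap H^1(D)$ is continuously embedded in $D(A^{1/8})$, see \cite{FM}. Put $B(u)=P[(u\cdot\nabla)u]$. For $u,v\in D(A)$, the Sobolev inequalities give
\begin{equation}\label{Best}
\begin{gathered}
|B(u)|\le C\|u\|^{3/2}|Au|^{1/2},\qquad |A^{1/8}B(u)|\le C\|B(u)\|_{H^1(D)}\le C|Au|^2,\\
|B(u)-B(v)|\le C(|Au|+|Av|)\|u-v\| .
\end{gathered}
\end{equation}

Let $\cK=\curl(-\Delta)^{-1}$ be the Biot-Savart operator of $\R^3$, and let $\cQ=\nabla\Delta^{-1}\divv$ be the orthogonal projection onto gradients. The operator $\cK$ is symmetric, and
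\begin{equation}\label{BS}
\curl\cK=\cK\curl=I-\cQ,\qquad |\nabla\cK F|\le|F|,\qquad |\cK F|\le C\|F\|_{6/5}.
\end{equation}

For a smooth map $\Phi:\R^3\to\R^3$, a smooth field $\psi$ and a compactly supported vector measure $\mu$, set
\[
\Phi^*\psi=(D\Phi)^{\top}\,\psi\circ\Phi,\qquad \langle\Phi_\#\mu,\psi\rangle=\langle\mu,\Phi^*\psi\rangle .
\]
Thus $\Phi_\#(\Gamma\delta_X)=D\Phi(X)\Gamma\,\delta_{\Phi(X)}$. Since $\Phi^*$ is the pull-back of $1$-forms,
\begin{equation}\label{pull}
\Phi^*\nabla q=\nabla(q\circ\Phi),\qquad \curl\Phi^*\psi=\adj(D\Phi)\,(\curl\psi)\circ\Phi ,
\end{equation}
where $\adj$ denotes the adjugate matrix. In particular $\Phi_\#$ preserves divergence free measures.

\subsection{Assumptions and results on the stochastic NSEs}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\cU$, with respect to a filtration $(\cF_t)$. We write $\mathcal L_2$ for spaces of Hilbert-Schmidt operators. The problem \eqref{NS}--\eqref{BC} becomes
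\begin{equation}\label{SNS}
du+[Au+B(u)]\,dt=G(u)\,dW,\qquad u(0)=u_0 .
\end{equation}
The following is assumed throughout.

\smallskip
\noindent{\bf Assumption (G).} The initial condition $u_0\in V\cap H^3(D)$ is deterministic. For each of the spaces $X=H$, $V$ and $D(A)$, the map $G:X\to\mathcal L_2(\cU,X)$ is Lipschitz continuous.

\smallskip
The conditions on $G$ are those of Glatt-Holtz and Ziane, who proved the next result.

\begin{theorem}[\cite{GZ}]\label{thm-GZ}
Equation \eqref{SNS} has a unique maximal strong solution $(u,\tau^*)$. Here $\tau^*>0$ is a stopping time, and almost surely
\[
u\in C([0,\tau^*);V)\cap L^2_{\rm loc}([0,\tau^*);D(A)).
\]
On $\{\tau^*<\infty\}$ one has $\sup_{t<\tau^*}\|u(t)\|^2+\int_0^{\tau^*}|Au|^2dt=\infty$.
\end{theorem}

\subsection{Description of the scheme}\label{sec-scheme}

Fix $T>0$ and integers $n,N\ge1$. Let
\[
h=T/n,\qquad t_k=kh,\qquad \ell=h^{1/5},\qquad S=e^{h\Delta},
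\]
where $\Delta$ is the Laplacian of $\R^3$. Choose a radial function $\chi\in C_c^\infty$, supported in the unit ball, with $\int\chi=1$ and $\int|x|^2\chi=0$. Let $J$ be convolution with $\ell^{-3}\chi(\cdot/\ell)$. We always take $n$ so large that $h\le1$ and that $2\ell$ is less than the width of a tubular neighbourhood of $\partial D$.

A \emph{vortex} is a pair $(X,\Gamma)\in\R^3\times\R^3$ consisting of a position and a strength. A \emph{cloud} is a finite family of vortices, identified with the measure $\sum_i\Gamma_i\delta_{X_i}$. Stage $k$ of the scheme starts from a cloud $\mu_k^-$ and a field $g_k\in H$. Initially $\mu_0^-=0$ and $g_0=u_0$.

\smallskip
\noindent{\bf Step 1 (slip).} Compute the velocity of the Gaussian blobs, correct it by a potential flow, and read off the slip on the wall:
\[
a_k=S(\cK\mu_k^-+g_k),\qquad w_k=Pa_k,\qquad s_k=w_k\times\bn\ \text{ on }\partial D .
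\]

\noindent{\bf Step 2 (diffusion).} Add to the position of each vortex of $\mu_k^-$ an independent centred Gaussian vector with covariance $2hI$. Discard the vortices which are then outside $D$.

\smallskip
\noindent{\bf Step 3 (creation).} Draw $N$ independent uniform points $Y$ on $\partial D$, and create at each of them a vortex of strength $\sigma(\partial D)s_k(Y)/N$. Draw $N$ independent uniform points $Y'$ in $D$, and create at each of them a vortex of strength ${\rm vol}(D)(\curl Sg_k)(Y')/N$. Call $\mu_k$ the resulting cloud.

\smallskip
\noindent{\bf Step 4 (convection, stretching and noise).} Let $v_k=J\cK\mu_k$. Replace each vortex $(X,\Gamma)$ by $\big(X+hv_k(X),\ \Gamma+h(\Gamma\cdot\nabla)v_k(X)\big)$. In other words, with $\Phi_k={\rm id}+hv_k$, set $\mu_{k+1}^-=(\Phi_k)_\#\mu_k$. Finally set
\[
g_{k+1}=G(w_k)\big(W(t_{k+1})-W(t_k)\big).
\]

The field $w_k$ is our approximation of $u(t_k)$. It is smooth on $\overline D$, so that $\curl w_k$ is a finite measure. The scheme never uses more than $2(n+1)N$ vortices.

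The random variables drawn in Steps 2 and 3 are independent of each other and of $\cF_\infty$. Let $\cG_k^-$ be generated by $\cF_{t_k}$ and the variables drawn before stage $k$. Let $\cG_k$ be generated by $\cG_k^-$ and those drawn at stage $k$. Then $\mu_k^-$, $g_k$ and $w_k$ are $\cG_k^-$-measurable, while $\mu_k$ and $v_k$ are $\cG_k$-measurable.

Let $M$ be the restriction of $PS$ to $H$. By construction,
\begin{equation}\label{wrec}
w_0=Mu_0,\qquad w_{k+1}=PS\cK(\Phi_k)_\#\mu_k+Mg_{k+1}.
\end{equation}
This recursion is not closed, because $\mu_k$ differs from $\curl w_k$. We call $\zeta_k=\mu_k-\curl w_k$ the \emph{defect}, and we measure it in the Hilbert norm
\[
\|\zeta\|_*=|(I-h\Delta)^{-1}\zeta| .
\]
Note that $\|F\|_*\le|F|$ and $\|\Gamma\delta_X\|_*^2=c\,h^{-3/2}|\Gamma|^2$.

\begin{lemma}\label{lem-defect}
We have $\zeta_k=\eta_k+\xi_k$, where $\xi_k=\mu_k-\E(\mu_k|\cG_k^-)$ and
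\[
\eta_0=0,\qquad \eta_{k+1}=1_D\,\cQ S(\Phi_k)_\#\zeta_k .
\]
\end{lemma}

\begin{proof}
After Step 2, a vortex $(X,\Gamma)$ has mean $1_DS(\Gamma\delta_X)$. Hence
\[
\E(\mu_k|\cG_k^-)=1_DS\mu_k^-+s_k\sigma+1_D\curl Sg_k .
\]
Since $\curl a_k=(I-\cQ)S\mu_k^-+\curl Sg_k$, identity \eqref{curlP} shows that the right hand side equals $\curl w_k+\eta_k$, with $\eta_k=1_D\cQ S\mu_k^-$. Now $\mu_{k+1}^-=(\Phi_k)_\#\curl w_k+(\Phi_k)_\#\zeta_k$. The first term is divergence free, so it is annihilated by $\cQ S$.
\end{proof}

\section{A priori estimates for the solution and for the linear part of the scheme}\label{sec3}

\subsection{Regularity of the solution}

We use two classical facts. The first is the maximal inequality for stochastic convolutions with a contraction semigroup, together with the continuity of their paths \cite{DZ}. The second is the maximal $L^p$-regularity of $A$ in $H$, for $1<p<\infty$ \cite{deS}.

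\begin{lemma}\label{lem-cont}
Almost surely, $u\in C([0,\tau^*);D(A))$.
\end{lemma}

\begin{proof}
On $[0,\tau^*)$ write $u=Z+y$, where
\[
Z(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}G(u)\,dW,\qquad y(t)=-\int_0^te^{-(t-s)A}B(u)\,ds .
\]
By Theorem \ref{thm-GZ} and (G), $G(u)$ is locally square integrable in $\mathcal L_2(\cU,D(A))$. Hence $Z$ is continuous in $D(A)$. If $|Au|\in L^p_{\rm loc}$, then $|B(u)|\in L^{2p}_{\rm loc}$ by \eqref{Best}, and maximal regularity gives $|Ay|\in L^{2p}_{\rm loc}$. Starting from $p=2$, we find that $|Au|\in L^p_{\rm loc}$ for all $p<\infty$. By \eqref{Best}, the same is true of $|A^{1/8}B(u)|$. Since $A^{7/8}e^{-tA}$ has norm at most $Ct^{-7/8}$, the function $Ay$ is continuous.
\end{proof}

For $R>|Au_0|$ let $\tau_R=\inf\{t<\tau^*:|Au(t)|\ge R\}$, with $\inf\emptyset=\infty$. By Theorem \ref{thm-GZ}, $\tau_R<\tau^*$ when $\tau^*$ is finite. Put
\[
\hat f(t)=-B(u(t\wedge\tau_R)),\qquad \hat G(t)=G(u(t\wedge\tau_R)),
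\]
and let $\hat u$ solve the linear equation
\begin{equation}\label{uhat}
d\hat u+A\hat u\,dt=\hat f\,dt+\hat G\,dW,\qquad \hat u(0)=u_0 .
\end{equation}
Then $\hat u(t)=u(t)$ for $t\le\tau_R$. Set $\omega(s,t)=\sup_{r\in[s,t]}\|\hat u(r)-\hat u(s)\|$. By \eqref{Best} and (G),
\begin{equation}\label{fG}
|\hat f(r)-\hat f(s)|+\|\hat G(r)-\hat G(s)\|_{\mathcal L_2(\cU,H)}\le C_R\,\omega(s,t),\qquad s\le r\le t .
\end{equation}

\begin{lemma}\label{lem-reg}
For $0\le s<t\le T$,
\[
\E\sup_{[0,T]}|A\hat u|^2\le C_R,\qquad \E\,\omega(s,t)^2\le C_R(t-s),\qquad \E\|\hat u(t)\|_{H^{8/3}(D)}^2\le C_R\,t^{-2/3}.
\]
\end{lemma}

\begin{proof}
Write $\hat u=\hat Z+\hat y$ as in the previous proof. The coefficient $\hat G$ is bounded in $\mathcal L_2(\cU,D(A))$, so $\E\sup|A\hat Z|^2\le C_R$. We have
\[
\hat Z(r)-\hat Z(s)=(e^{-(r-s)A}-I)\hat Z(s)+\int_s^re^{-(r-r')A}\hat G\,dW .
\]
The first term has $V$-norm at most $(r-s)^{1/2}|A\hat Z(s)|$, and the maximal inequality applies to the second. Next, $|A^{1/8}\hat f|\le C_R$ gives $|A\hat y|+|\hat y'|\le C_R$. By interpolation, $\|\hat y(r)-\hat y(s)\|\le C_R(r-s)^{1/2}$. This proves the first two bounds.

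The It\^o isometry gives
\[
\E|A^{4/3}\hat Z(t)|^2\le Ct^{-2/3}|Au_0|^2+C_R\int_0^t(t-s)^{-2/3}ds\le C_Rt^{-2/3}.
\]
For $\hat y$ we use the formula
\[
\hat y'(t)=e^{-tA}\hat f(t)+\int_0^tAe^{-(t-s)A}\big(\hat f(t)-\hat f(s)\big)ds .
\]
With \eqref{fG} and Minkowski's inequality it yields
\[
\big(\E|A^{1/3}\hat y'(t)|^2\big)^{1/2}\le C_Rt^{-1/3}+C_R\int_0^t(t-s)^{-4/3+1/2}ds\le C_Rt^{-1/3}.
\]
Since $A\hat y=\hat f-\hat y'$ and $\|\hat f\|_{H^1(D)}\le C_R$, the last bound follows from \eqref{elliptic} with $s=2/3$.
\end{proof}

Put $\Lambda_k=1+\|\hat u(t_k)\|_{H^{8/3}(D)}$. As $u_0\in H^3(D)$, the lemma implies
\begin{equation}\label{Lambda}
\E\,h\sum_{k=0}^n\Lambda_k^2\le C_R .
\end{equation}

\subsection{The discrete Stokes operator}

The operator $M$ is self-adjoint on $H$, and $0\le M\le I$. Define
\[
A_h=\frac{I-M}{h},\qquad \|\varphi\|_h^2=(A_h\varphi,\varphi)=\frac1h\big((I-S)\varphi,\varphi\big),\qquad \bar S=\frac1h\int_0^he^{s\Delta}ds .
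\]
Let $z$ be the Fourier variable and $r=h|z|^2$. Then $S$ and $\bar S$ have symbols $e^{-r}$ and $\beta(r)=(1-e^{-r})/r$, and the quadratic form $\|\cdot\|_h^2$ has symbol $|z|^2\beta(r)$. In particular $\|\varphi\|_h\le h^{-1/2}|\varphi|$, and $\|\varphi\|_h\le\|\varphi\|$ for $\varphi\in V$. Also $|(M-I)\varphi|\le h^{1/2}\|\varphi\|_h$.

\begin{lemma}\label{lem-norm}
Let $\varphi\in H$, and let $F$ be $S\varphi$ or $\bar S\varphi$. Then
\begin{gather}
|F-\varphi|\le h^{1/2}\|\varphi\|_h,\qquad |\nabla F|\le\|\varphi\|_h,\qquad |F|_\partial\le Ch^{1/4}\|\varphi\|_h,\label{n1}\\
|\varphi|+\|S\varphi\|_6+h^{1/2}|\nabla^2S\varphi|+\|\curl\varphi\|_*\le C\|\varphi\|_h .\label{n2}
\end{gather}
Moreover, let $x,f,m\in H$ and suppose that $|(f,\varphi)|\le h\alpha\|\varphi\|_h$ for all $\varphi\in H$. Then
\begin{equation}\label{energy}
|Mx+f+m|^2+\frac h2\|x\|_h^2\le|x|^2+4h\alpha^2+2|m|^2+2(Mx,m).
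\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{n1}, and those for $\nabla^2S\varphi$ and $\curl\varphi$, follow by comparing symbols; note that $e^{-r}\le\beta(r)\le1$. Since $\varphi$ vanishes outside $D$, we have $\|F\|_{L^2(\R^3\setminus D)}\le|F-\varphi|$. So \eqref{trace} on the exterior of $D$ gives the third bound in \eqref{n1}. The Sobolev inequality bounds $\|S\varphi\|_6$, and then $|\varphi|\le\|S\varphi\|_{L^2(D)}+|S\varphi-\varphi|\le C\|\varphi\|_h$.

For \eqref{energy}, note that $|Mx|^2\le(Mx,x)=|x|^2-h\|x\|_h^2$ and $\|Mx\|_h\le\|x\|_h$. Hence $2(Mx,f)\le\frac h2\|x\|_h^2+2h\alpha^2$. Taking $\varphi=f$ gives $|f|^2\le h\alpha^2$. It remains to expand the square.
\end{proof}

The next proposition compares $A_h$ with $A$. For $U\in D(A)$ put
\[
\cE(U)=((A-A_h)U,U)=\|U\|^2-\|U\|_h^2\ge0 .
\]

\begin{proposition}\label{prop-cons}
For $U\in D(A)$ and $\varphi\in H$,
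\begin{align}
|((A-A_h)U,\varphi)|&\le Ch^{1/4}|AU|\,\|\varphi\|_h,\label{c1}\\
|\nabla(SU-U)|^2\le C\cE(U)&\le Ch^{1/2}|AU|^2,\label{c2}\\
|((A-A_h)U,\varphi)|&\le Ch^{1/2}|AU|\,\|\varphi\|_h^{1/2}|A_h\varphi|^{1/2}.\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Let $q\in H^1(D)$ satisfy $-\Delta U+\nabla q=AU$ in $D$ and $\int_{\partial D}q\,d\sigma=0$. Let $\Sigma=\partial_\bn U-q\bn$ be the traction on the wall. We first show that
\begin{equation}\label{traction}
|\Sigma|_\partial\le C\|U\|^{1/2}|AU|^{1/2}.
\end{equation}
For $\partial_\bn U$ this follows from \eqref{trace}. Given a smooth function $\gamma$ of mean zero on $\partial D$, let $\vartheta$ be harmonic in $D$ with $\partial_\bn\vartheta=\gamma$. The Neumann-to-Dirichlet map has order $-1$, so $|\nabla\vartheta|_\partial\le C|\gamma|_\partial$. Now $AU$ is orthogonal to gradients, $\nabla\vartheta$ is harmonic, and $U$ vanishes on $\partial D$. Therefore
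\[
\int_{\partial D}q\gamma\,d\sigma=\int_D\nabla q\cdot\nabla\vartheta=\int_D\Delta U\cdot\nabla\vartheta=\int_{\partial D}\partial_\bn U\cdot\nabla\vartheta\,d\sigma .
\]
Thus $|q|_\partial\le C|\partial_\bn U|_\partial$, and \eqref{traction} holds.

We have $(A_hU,\varphi)=(\nabla U,\nabla\bar S\varphi)$, and $\bar S\varphi$ is divergence free. Integration by parts in $D$ gives
\begin{equation}\label{ident}
((A-A_h)U,\varphi)=(AU,\varphi-\bar S\varphi)-\int_{\partial D}\Sigma\cdot\bar S\varphi\,d\sigma .
\end{equation}
Put $Y(U)=h^{1/4}|AU|+\|U\|^{1/2}|AU|^{1/2}$, so that $Y(U)\le C|AU|$. By \eqref{n1} and \eqref{traction},
\begin{equation}\label{c1Y}
|((A-A_h)U,\varphi)|\le Ch^{1/4}Y(U)\|\varphi\|_h ,
\end{equation}
which implies \eqref{c1}.

The form $\cE$ has symbol $|z|^2(1-\beta(r))$. Since $(1-e^{-r})^2\le C(1-\beta(r))$, the first inequality of \eqref{c2} holds. Let $F=U-\bar SU$. Since $0\le1-\beta(r)\le\min(1,r)$, we have $|F|^2\le h\cE(U)$ and $|\nabla F|^2\le\cE(U)$. By \eqref{trace}, $|\bar SU|_\partial^2=|F|_\partial^2\le Ch^{1/2}\cE(U)$. Taking $\varphi=U$ in \eqref{ident}, we obtain $\cE(U)\le Ch^{1/4}Y(U)\cE(U)^{1/2}$. Hence
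\begin{equation}\label{EY}
\cE(U)\le Ch^{1/2}Y(U)^2 ,
\end{equation}
and \eqref{c2} is proved.

For \eqref{c3}, let $\Psi=A^{-1}A_h\varphi$. Then $A_h(\varphi-\Psi)=(A-A_h)\Psi$. Testing with $\varphi-\Psi$ and using \eqref{c1Y}, we get $\|\varphi-\Psi\|_h\le Ch^{1/4}Y(\Psi)$. Split
\[
((A-A_h)U,\varphi)=((A-A_h)U,\varphi-\Psi)+((A-A_h)U,\Psi).
\]
Apply \eqref{c1Y} to the first term. Apply to the second the Cauchy-Schwarz inequality for the nonnegative form $\cE$, followed by \eqref{EY}. Both terms are then at most $Ch^{1/2}Y(U)Y(\Psi)$. Finally, $\|\Psi\|^2=(A_h\varphi,\Psi)\le\|\varphi\|_h\|\Psi\|$ and $|A\Psi|=|A_h\varphi|\le h^{-1/2}\|\varphi\|_h$. So $Y(\Psi)\le2\|\varphi\|_h^{1/2}|A_h\varphi|^{1/2}$.
\end{proof}

The error caused by the wall is described by the adapted sequence
\begin{equation}\label{rho}
\rho_0=0,\qquad \rho_{k+1}=M\rho_k+\int_{t_k}^{t_{k+1}}(A-A_h)\hat u(s)\,ds .
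\end{equation}

\begin{corollary}\label{cor-rho}
Almost surely,
\[
\max_{k\le n}|\rho_k|^2\le Ch\sup_{[0,T]}|A\hat u|^2,\qquad h\sum_{k<n}\|\rho_k\|_h^2\le Ch^{1/2}\sup_{[0,T]}|A\hat u|^2 .
\]
\end{corollary}

\begin{proof}
For $x\in[0,1]$ we have $(1-x)x^j\le1/(j+1)$. By the spectral theorem,
\[
\|M^j\varphi\|_h\le t_{j+1}^{-1/2}|\varphi|,\qquad |A_hM^j\varphi|\le t_{j+1}^{-1}|\varphi| .
\]
So \eqref{c3} yields $|M^j(A-A_h)U|\le Ch^{1/2}t_{j+1}^{-3/4}|AU|$. The first bound follows, since $h\sum_{j=1}^nt_j^{-3/4}\le4T^{1/4}$. For the second, sum \eqref{energy} with $m=0$, using \eqref{c1}.
\end{proof}

\section{A priori estimates for the vortices}\label{sec4}

\subsection{One step of convection and stretching}

In this subsection, $U\in D(A)\cap H^{8/3}(D)$ satisfies $|AU|\le R$, and $\Lambda=1+\|U\|_{H^{8/3}(D)}$. The Sobolev embeddings give
\[
\|U\|_\infty+\|\nabla U\|_3\le C_R,\qquad \|\nabla U\|_\infty\le C\Lambda .
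\]
These bounds hold on all of $\R^3$, because $U$ vanishes on $\partial D$. We begin with the error due to the blob.

\begin{lemma}\label{lem-blob}
For $\varphi\in H$ and $\phi=S\varphi$,
\[
\big|\big(U,((JU-U)\cdot\nabla)\phi\big)\big|+\big|\big(JU-U,(\phi\cdot\nabla)JU\big)\big|\le C_R\,h^{1/2}\Lambda\,\|\varphi\|_h .
\]
\end{lemma}

\begin{proof}
Let $O_\ell$ be the set of points of $\R^3$ at distance less than $\ell$ from $\partial D$. Outside $D\cup O_\ell$ we have $JU=U=0$. On $D\setminus O_\ell$ we may replace $U$ by an extension in $H^{8/3}(\R^3)$. The symbol of $I-J$ is $O(\min(1,\ell^4|z|^4))$, so
\[
\|JU-U\|_{L^2(\R^3\setminus O_\ell)}\le C\ell^{8/3}\Lambda .
\]
The part of the two integrals over $\R^3\setminus O_\ell$ is therefore at most
\[
C\ell^{8/3}\Lambda\big(\|U\|_\infty|\nabla\phi|+\|\phi\|_6\|\nabla JU\|_3\big)\le C_R\ell^{5/2}\Lambda\|\varphi\|_h .
\]

In the layer $O_\ell$ we integrate along the normals to $\partial D$. This gives
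\begin{gather*}
\|JU-U\|_{L^2(O_\ell)}\le C\ell\|\nabla U\|_{L^2(O_{2\ell})}\le C\ell^{3/2}\|U\|_{H^2(D)},\qquad \|U\|_{L^\infty(O_\ell)}\le C\ell\Lambda,\\
\|\phi\|_{L^2(O_\ell)}^2\le C\ell|\phi|_\partial^2+C\ell^2|\nabla\phi|^2\le C\ell^2\|\varphi\|_h^2 .
\end{gather*}
In the last step we used \eqref{n1} and $h^{1/2}\le\ell$. So the part of the two integrals over $O_\ell$ is at most
\[
C_R\ell^{3/2}\big(\ell\Lambda|\nabla\phi|+\ell\|\varphi\|_h\|\nabla JU\|_\infty\big)\le C_R\ell^{5/2}\Lambda\|\varphi\|_h .
\]
Since $\ell^{5/2}=h^{1/2}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-step}
Let $w\in H$, and let $\mu$ be a finite vector measure on $\overline D$. Suppose that $e=w-U$ and $\zeta=\mu-\curl w$ satisfy
\[
|e|\le\ell^{3/2},\qquad \|\zeta\|_*\le h^{3/2}.
\]
Put $v=J\cK\mu$, $L=\|Dv\|_\infty$ and $\Phi={\rm id}+hv$. If $h\le h_0(R)$, the following hold.

\noindent{\rm(i)} $L\le C(\Lambda+h^{-1/2}|e|)$.

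\noindent{\rm(ii)} For $F\in L^2(D)$ we have $|\Phi_\#F|\le(1+ChL)|F|$. For every distribution $F$ supported in $\overline D$ we have $|S\Phi_\#F|\le C_R\|F\|_*$.

\noindent{\rm(iii)} $PS\cK\Phi_\#\mu=Mw-hB(U)+d$, where
\[
|(d,\varphi)|\le C_R\,h\,\big(|e|+h^{1/2}\Lambda\big)\|\varphi\|_h\qquad\text{for all }\varphi\in H .
\]
\end{proposition}

\begin{proof}
By \eqref{BS}, $v=JU+\tilde v$ with $\tilde v=Je+\cK J\zeta$. Put $\eps=|e|+h^{3/2}\le2\ell^{3/2}$. Since $h\le\ell^2$, we have $|D^jJ\zeta|\le C_j\ell^{-j}\|\zeta\|_*$. The support of $J\zeta$ lies in a fixed ball, so \eqref{BS} also gives $|\cK J\zeta|\le C\|\zeta\|_*$. Hence $|D^j\tilde v|\le C_j\ell^{-j}\eps$ for all $j\ge0$. By the Gagliardo-Nirenberg inequalities,
\[
\|D^j\tilde v\|_\infty\le C_j\ell^{-j-3/2}\eps,\qquad \|D\tilde v\|_3\le C\ell^{-3/2}\eps .
\]
The case $j=1$ proves (i), because $\ell^{-5/2}=h^{-1/2}$. We also obtain
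\begin{equation}\label{vbounds}
\|D^jv\|_\infty\le C_R\ell^{-j}\quad(0\le j\le3),\qquad \|Dv\|_3\le C_R .
\end{equation}

For small $h$ we thus have $hL\le1/2$. The maps ${\rm id}+shv$, $0\le s\le1$, are then diffeomorphisms with Jacobian at least $(1-hL)^3$. So $|\Phi^*\psi|\le(1+ChL)|\psi|$, and the first part of (ii) follows by duality. Next, $|D^jS\psi|\le Ch^{-j/2}|\psi|$, and $\|D^j\Phi\|_\infty\le C_R$ for $1\le j\le3$ by \eqref{vbounds}. The chain rule gives $|(I-h\Delta)\Phi^*S\psi|\le C_R|\psi|$. This is the dual form of the second part of (ii).

We turn to (iii). Let $\varphi\in H$, $\phi=S\varphi$ and $\psi=\cK\phi$, so that $\curl\psi=\phi$. By \eqref{pull},
\[
(S\cK\Phi_\#\mu,\varphi)=\langle\mu,\Phi^*\psi\rangle=\big(w,\adj(D\Phi)\,\phi\circ\Phi\big)+(S\Phi_\#\zeta,\cK\varphi).
\]
By (ii), \eqref{BS} and \eqref{n2}, the last term is at most $C_Rh^{3/2}\|\varphi\|_h$ in absolute value. Since $\divv v=0$, we have $\adj(D\Phi)=I-hDv+h^2\adj(Dv)$. Therefore
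\[
\big(w,\adj(D\Phi)\,\phi\circ\Phi\big)=(Mw,\varphi)+hI_1-hI_2+I_3,
\]
where $I_1=(w,(v\cdot\nabla)\phi)$, $I_2=(w,(\phi\cdot\nabla)v)$ and
\begin{align*}
I_3={}&\big(w,\phi\circ\Phi-\phi-h(v\cdot\nabla)\phi\big)-h\big(w,Dv\,(\phi\circ\Phi-\phi)\big)\\
&+h^2\big(w,\adj(Dv)\,\phi\circ\Phi\big).
\end{align*}
Taylor's formula, \eqref{vbounds} and Lemma \ref{lem-norm} give
\[
|I_3|\le C_Rh^2\big(|\nabla^2\phi|+\ell^{-1}|\nabla\phi|+\ell^{-2}|\phi|\big)\le C_Rh^{3/2}\|\varphi\|_h .
\]

Inserting $w=U+e$ and $v=JU+\tilde v$ and integrating by parts, we find
\begin{align*}
I_1={}&-(B(U),\varphi)-\big((U\cdot\nabla)U,\phi-\varphi\big)+\big(e,(v\cdot\nabla)\phi\big)+\big(U,(\tilde v\cdot\nabla)\phi\big)\\
&+\big(U,((JU-U)\cdot\nabla)\phi\big).
\end{align*}
The second term is bounded by $C_Rh^{1/2}\|\varphi\|_h$, and the next two by $C_R\eps\|\varphi\|_h$. The last one is estimated in Lemma \ref{lem-blob}.

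Since $\divv\phi=0$, we have $(v,(\phi\cdot\nabla)v)=0$. We may therefore replace $w$ by $w-v$ in $I_2$, which gives
\[
I_2=\big(e-\tilde v,(\phi\cdot\nabla)v\big)+\big(U-JU,(\phi\cdot\nabla)\tilde v\big)+\big(U-JU,(\phi\cdot\nabla)JU\big).
\]
The first term is bounded by $C\eps\|\phi\|_6\|Dv\|_3$. The second is bounded by
\[
\|U-JU\|_3\,\|\phi\|_6\,|D\tilde v|\le C_R\,\ell\,\|\phi\|_6\,\ell^{-1}\eps .
\]
Both are thus at most $C_R\eps\|\varphi\|_h$, and Lemma \ref{lem-blob} applies to the third. Collecting these estimates proves (iii).
\end{proof}

\subsection{Control of the defect}

Fix $R>|Au_0|$ and $K\ge1$, and put $e_k=w_k-\hat u(t_k)$. Let $\kappa$ be the first index $k$ such that $k=n$, or $t_k\ge\tau_R$, or one of the inequalities
\begin{equation}\label{exit}
|e_k|>Kh^{1/2},\qquad \|\zeta_k\|_*>h^{3/2},\qquad h\sum_{j\le k}\Lambda_j>K
\end{equation}
holds. This is a $(\cG_k)$-stopping time. From now on $n\ge n_0(R,K)$, where $n_0$ is chosen so that $h\le h_0(R)$ and $Kh^{1/2}\le\ell^{3/2}$. On $\{k<\kappa\}$, Proposition \ref{prop-step} then applies to $U=u(t_k)=\hat u(t_k)$, $w=w_k$ and $\mu=\mu_k$. Its constants do not depend on $K$.

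\begin{proposition}\label{prop-defect}
$\PP\big(\|\zeta_\kappa\|_*>h^{3/2}\big)\le C_{R,K}\,n^{15/2}/N$.
\end{proposition}

\begin{proof}
Let $L_k=\|Dv_k\|_\infty$. Proposition \ref{prop-step}(i) and the definition of $\kappa$ give
\begin{equation}\label{Lip}
h\sum_{k<\kappa}L_k\le CK .
\end{equation}
Let $Q_k$ and $Q_k^-$ be the sums of the squared strengths of the vortices of $\mu_k$ and $\mu_k^-$. Put
\[
b_k=N^{-1}\Big(\sigma(\partial D)|s_k|_\partial^2+{\rm vol}(D)|\curl Sg_k|^2\Big).
\]
Given $\cG_k^-$, the cloud $\mu_k$ is a sum of independent terms, and their variances add up in the Hilbert norm $\|\cdot\|_*$. Therefore
\begin{equation}\label{var}
\E(Q_k|\cG_k^-)\le Q_k^-+b_k,\qquad \E(\|\xi_k\|_*^2|\cG_k^-)\le Ch^{-3/2}(Q_k^-+b_k).
\end{equation}
Moreover $Q_{k+1}^-\le(1+hL_k)^2Q_k$ by Step 4.

We next bound $b_k$. By \eqref{curlP} and \eqref{BS},
\[
b_k\le CN^{-1}\big(|S\mu_k^-|^2+|\nabla Sg_k|^2\big).
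\]
In particular $b_0\le C/N$. On $\{k<\kappa\}$ we have $\|w_k\|_h\le\|u(t_k)\|+K$. So Proposition \ref{prop-step}(ii) and \eqref{n2} give
\[
|S\mu_{k+1}^-|\le C_R\|\mu_k\|_*\le C_R\big(\|w_k\|_h+\|\zeta_k\|_*\big)\le C_{R,K}.
\]
On the same event,
\[
\E(|\nabla Sg_{k+1}|^2|\cG_k)\le h^{-1}\E(|g_{k+1}|^2|\cG_k)=\|G(w_k)\|^2_{\mathcal L_2(\cU,H)}\le C_R .
\]
Hence $\E(b_{k+1}|\cG_k)\le C_{R,K}/N$ on $\{k<\kappa\}$.

Let $\Theta_k=\prod_{j<k}(1+hL_j)^2$ and $q_k=\E\big[1_{\{k\le\kappa\}}\Theta_k^{-1}(Q_k^-+b_k)\big]$. Both $\Theta_k$ and $\{k\le\kappa\}$ are $\cG_k^-$-measurable. The above bounds yield
\[
q_{k+1}\le\E\big[1_{\{k<\kappa\}}\Theta_k^{-1}Q_k\big]+C_{R,K}/N\le q_k+C_{R,K}/N .
\]
Thus $q_k\le C_{R,K}\,n/N$. By \eqref{Lip}, $\Theta_k\le C_K$ for $k\le\kappa$, and \eqref{var} implies
\begin{equation}\label{xi}
\E\big[1_{\{k\le\kappa\}}\|\xi_k\|_*^2\big]\le C_{R,K}\,n^{5/2}/N .
\end{equation}

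The operator $1_D\cQ$ and the operator $S$ are contractions of $L^2$. So Lemma \ref{lem-defect} and Proposition \ref{prop-step}(ii) give, for $k<\kappa$,
\[
|\eta_{k+1}|\le(1+ChL_k)|\eta_k|+C_R\|\xi_k\|_* .
\]
Using \eqref{Lip} again, we deduce that $\|\zeta_\kappa\|_*\le C_{R,K}\sum_{k\le\kappa}\|\xi_k\|_*$. By \eqref{xi} and the Cauchy-Schwarz inequality, $\E\|\zeta_\kappa\|_*^2\le C_{R,K}\,n^{9/2}/N$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Speed of convergence of the scheme}\label{sec5}

As in \cite{BBM,Prin}, we first prove a localized mean square estimate and then deduce the speed in probability. It is essential that the constant in the next proposition does not depend on $K$.

\begin{proposition}\label{prop-loc}
For $n\ge n_0(R,K)$ and every $N\ge1$,
\[
\E|e_\kappa|^2\le C_R\,h,\qquad \E\,h\sum_{k<\kappa}\big|\nabla(Sw_k-u(t_k))\big|^2\le C_R\,h^{1/2}.
\]
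\end{proposition}

\begin{proof}
Let $\theta_k=e_k-\rho_k$, with $\rho_k$ defined by \eqref{rho}, and let $\omega_k=\omega(t_k,t_{k+1})$. We have $|\theta_0|=|(M-I)u_0|\le h^{1/2}\|u_0\|$. On $\{k<\kappa\}$, \eqref{wrec} and Proposition \ref{prop-step}(iii) give
\[
w_{k+1}=Mw_k+h\hat f(t_k)+d_k+Mg_{k+1}.
\]
Subtract \eqref{uhat}, integrated over $[t_k,t_{k+1}]$, and then \eqref{rho}. Using $M=I-hA_h$, we obtain $\theta_{k+1}=M\theta_k+F_k+m_k$, where
\begin{align*}
F_k&=d_k+\int_{t_k}^{t_{k+1}}\big[\hat f(t_k)-\hat f(s)+A_h(\hat u(s)-\hat u(t_k))\big]ds,\\
m_k&=\int_{t_k}^{t_{k+1}}\big[MG(w_k)-\hat G(s)\big]dW(s).
\end{align*}

For $x\in V$ we have $|(A_hx,\varphi)|\le\|x\|\,\|\varphi\|_h$. Together with Proposition \ref{prop-step}(iii), \eqref{fG} and \eqref{n2}, this shows that $|(F_k,\varphi)|\le h\alpha_k\|\varphi\|_h$, with
\[
\alpha_k=C_R\big(|\theta_k|+|\rho_k|+h^{1/2}\Lambda_k+\omega_k\big).
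\]
By \eqref{energy}, on $\{k<\kappa\}$,
\begin{equation}\label{theta}
|\theta_{k+1}|^2+\frac h2\|\theta_k\|_h^2\le|\theta_k|^2+4h\alpha_k^2+2|m_k|^2+2(M\theta_k,m_k).
\end{equation}
The last term has zero conditional mean given $\cG_k$. The integrand of $m_k$ equals
\[
M\big[G(w_k)-G(u(t_k))\big]+(M-I)G(u(t_k))+\big[\hat G(t_k)-\hat G(s)\big].
\]
By (G) and \eqref{fG}, its norm in $\mathcal L_2(\cU,H)$ is at most $C_R(|e_k|+h^{1/2}+\omega_k)$. Put
\[
x_k=\E|\theta_{k\wedge\kappa}|^2+\frac h2\,\E\sum_{j<k\wedge\kappa}\|\theta_j\|_h^2 .
\]
Then \eqref{theta} and the It\^o isometry yield
\[
x_{k+1}\le(1+C_Rh)x_k+C_Rh\,\E\big(|\rho_k|^2+h\Lambda_k^2+\omega_k^2\big).
\]
By Lemma \ref{lem-reg}, \eqref{Lambda}, Corollary \ref{cor-rho} and the discrete Gronwall lemma, $x_n\le C_Rh$. Since $e_\kappa=\theta_\kappa+\rho_\kappa$, the first estimate follows.

For $k<\kappa$, \eqref{n1} and \eqref{c2} give
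\[
|\nabla(Sw_k-u(t_k))|\le\|\theta_k\|_h+\|\rho_k\|_h+C_Rh^{1/4}.
\]
The second estimate now follows from the bound on $x_n$ and Corollary \ref{cor-rho}.
\end{proof}

We can now prove the main result. Put $\|F\|_{H^{-2}}=|(I-\Delta)^{-1}F|$.

\begin{theorem}\label{thm-main}
Let $D\subset\R^3$ be a smooth bounded domain, let Assumption {\rm(G)} hold, and let $(u,\tau^*)$ be the maximal strong solution of \eqref{SNS}. Consider the scheme of Section \ref{sec-scheme} with $N\ge n^8$. Let $\tau$ be any random time such that $0\le\tau\le T$ and $\tau<\tau^*$ almost surely. Define
\begin{align*}
{\rm err}_n&=\max_{t_k\le\tau}\Big(|w_k-u(t_k)|+\|\mu_k-\curl u(t_k)\|_{H^{-2}}\Big),\\
{\rm err}_n'&=\Big(h\sum_{t_k<\tau}\big|\nabla(Sw_k-u(t_k))\big|^2\Big)^{1/2}.
\end{align*}
Then these errors converge to $0$ in probability with speeds $1/2$ and $1/4$:
\[
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \PP\big(n^{1/2}\,{\rm err}_n+n^{1/4}\,{\rm err}_n'>K\big)=0 .
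\]
\end{theorem}

\begin{proof}
Fix $R$ and $K$. Let $\Omega_n$ be the event on which none of the inequalities \eqref{exit} holds at $k=\kappa$, and on which the sum $h\sum_{k<\kappa}|\nabla(Sw_k-u(t_k))|^2$ is at most $Kh^{1/2}$. By Propositions \ref{prop-defect} and \ref{prop-loc}, \eqref{Lambda} and Markov's inequality,
\[
\PP(\Omega_n^c)\le\frac{C_R}{K}+C_{R,K}\frac{n^{15/2}}{N}\qquad\text{for }n\ge n_0(R,K).
\]
On $\Omega_n$ we have $\kappa=n$ or $t_\kappa\ge\tau_R$. Moreover $|e_k|\le Kh^{1/2}$ and $\|\zeta_k\|_*\le h^{3/2}$ for all $k\le\kappa$.

Suppose in addition that $\tau<\tau_R$. Then $t_k\le\tau$ implies $k\le\kappa$ and $\hat u(t_k)=u(t_k)$, while $t_k<\tau$ implies $k<\kappa$. Since $\mu_k-\curl u(t_k)=\curl e_k+\zeta_k$ and $\|\zeta_k\|_{H^{-2}}\le\|\zeta_k\|_*$, we obtain
\[
{\rm err}_n\le3Kh^{1/2},\qquad {\rm err}_n'\le K^{1/2}h^{1/4}.
\]
Consequently
\[
\limsup_{n\to\infty}\PP\big(n^{1/2}\,{\rm err}_n+n^{1/4}\,{\rm err}_n'>CK\big)\le\PP(\tau_R\le\tau)+C_R/K .
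\]
Let $K\to\infty$ and then $R\to\infty$. By Lemma \ref{lem-cont}, $\PP(\tau_R\le\tau)\to0$.
\end{proof}

Without noise the constant in the error bound is deterministic.

\begin{corollary}\label{cor-det}
Let $G=0$ and $T<\tau^*$. There are constants $K$ and $C$ such that, for all large $n$ and all $N$,
\[
\PP\Big(\max_{k\le n}|w_k-u(t_k)|>Kh^{1/2}\Big)\le C\,n^{15/2}/N .
\]
If $N\ge n^9$, then $\max_{k\le n}|w_k-u(t_k)|=O(n^{-1/2})$ almost surely.
\end{corollary}

\begin{proof}
Take $R>\sup_{[0,T]}|Au|$. The quantities $\rho_k$, $\Lambda_k$ and $\omega_k$ are deterministic, and $m_k=0$. So \eqref{theta} gives $|e_\kappa|\le C_Rh^{1/2}$ for every realization. Also $h\sum_k\Lambda_k\le C_R$. If $K>C_R$, only the second inequality in \eqref{exit} can hold at $k=\kappa$. Proposition \ref{prop-defect} and the Borel-Cantelli lemma conclude the proof.
\end{proof}

The scheme also detects blow-up, through the discrete enstrophy $\|w_k\|_h^2$.

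\begin{corollary}\label{cor-blowup}
Let $N\ge n^8$. The sequence $\max_{k\le n}\|w_k\|_h$ is bounded in probability on $\{\tau^*>T\}$, and tends to infinity in probability on $\{\tau^*\le T\}$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm-main} with $\tau=T1_{\{\tau^*>T\}}$ and use $\|w_k\|_h\le\|u(t_k)\|+h^{-1/2}|w_k-u(t_k)|$.

For the second, fix $m>\|u_0\|$ and let $\tau=\inf\{t<\tau^*:\|u(t)\|\ge m\}\wedge T\wedge\tau^*$. By \eqref{Best}, $|(B(u),Au)|\le\frac12|Au|^2+C\|u\|^6$. The It\^o formula for $\|u\|^2$ then gives $\E\int_0^\tau|Au|^2dt<\infty$. Hence $\tau<\tau^*$ by Theorem \ref{thm-GZ}, and $\|u(\tau)\|=m$ on $\{\tau^*\le T\}$. By Theorem \ref{thm-main}, $w_{\lfloor\tau/h\rfloor}\to u(\tau)$ in $H$ in probability. The norms $\|\cdot\|_h$ are continuous on $H$ and increase to $\|\cdot\|$ as $h\downarrow0$. It follows that $\PP(\tau^*\le T,\ \max_k\|w_k\|_h\le m/2)\to0$. As $m$ is arbitrarily large, the claim is proved.
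\end{proof}

We finally show that the treatment of the wall allows no better speed. If convection and noise are omitted and the clouds are replaced by their means, the scheme reduces to $w_k=M^{k+1}u_0$. This approximates the Stokes flow $e^{-t_kA}u_0$.

\begin{proposition}\label{prop-sharp}
Let $U$ be an eigenfunction of $A$ with $|U|=1$. Then, for all large $n$,
\[
|M^{n+1}U-e^{-TA}U|\ge c_U\,h^{1/2}\qquad\text{with }c_U>0.
\]
\end{proposition}

\begin{proof}
Let $AU=\lambda U$. The field $U$ is smooth on $\overline D$. The field $(x\cdot\nabla)U$ is divergence free in $D$ and tangent to $\partial D$. Testing the eigenvalue equation with it gives Rellich's identity
\[
2\lambda=\int_{\partial D}|\partial_\bn U|^2\,x\cdot\bn\,d\sigma .
\]
So $\nabla U$ is bounded away from zero on some open part of $\partial D$. Let $x\notin D$ lie within $h^{1/2}$ of this part, and let $x'$ be the nearest point of $\partial D$. Then
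\[
S\nabla U(x)=\nabla U(x')\,S1_D(x)+O(h^{1/2}),\qquad S1_D(x)\ge c .
\]
By \eqref{c2}, $\cE(U)\ge c\|S\nabla U\|^2_{L^2(\R^3\setminus D)}\ge c_Uh^{1/2}$. Jensen's inequality for the spectral measure of $M$ now gives
\[
(M^{n+1}U,U)\ge(MU,U)^{n+1}=\big(1-h\lambda+h\cE(U)\big)^{n+1}\ge e^{-\lambda T}+c_Uh^{1/2}
\]
for small $h$, with a smaller constant $c_U>0$.
\end{proof}

\end{document}
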